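\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,mathtools,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{que}[prop]{Question}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ov}{\overline}
\newcommand{\tE}{\tilde E}
\newcommand{\tU}{\tilde U}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[The modular isomorphism problem in odd characteristic]
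{The modular isomorphism problem in odd characteristic:\\ groups with cyclic derived subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop a method to turn an isomorphism of modular group algebras into an isomorphism of groups without classifying the groups.
With it we prove that if $p$ is odd, $G$ is a finite $p$-group with cyclic derived subgroup and $H$ is any group, then $\FF_pG\cong\FF_pH$ implies $G\cong H$.
For $p=2$ this class contains the known indecomposable counterexamples to the Modular Isomorphism Problem.
\end{abstract}

\maketitle

\section{Introduction}

The Modular Isomorphism Problem (MIP) is the question whether a finite $p$-group can be recovered from its group algebra over a field of characteristic $p$.
For $p=2$ the answer is negative, and the indecomposable counterexamples found so far all have cyclic derived subgroup \cite{GMR,MS1,BZ}.
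For odd $p$ the problem is open, and groups with cyclic derived subgroup have been a natural place to look for a counterexample \cite{GRS,GR}.
We show that over the prime field there is none among them.

To describe the method, note that a normal subgroup $N$ of $G$ makes the group algebra $FG$ graded by $G/N$.
Suppose that $N$ has class two and that an isomorphism $FH\to FG$ respects such gradings.
After passing to several copies of the groups, the isomorphism can be encoded by a cocycle with values in the units of a \emph{commutative} group algebra.
The constant term of the logarithmic derivative retracts these units onto the group.
This yields an isomorphism between $G$ and $H$ up to split central factors, which can then be cancelled.
An arbitrary isomorphism does not respect the gradings, so it has to be corrected first.
For this we construct a supply of automorphisms from quantum dilogarithms, and show by counting points that the supply is large enough.
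The outcome is:

\begin{main}\label{main}
Let $p$ be an odd prime, $G$ a finite $p$-group with cyclic derived subgroup and $H$ a group.
Let $F$ be $\FF_p$ or, more generally, a finite extension of $\FF_p$ of odd degree.
If $FG\cong FH$ as $F$-algebras, then $G\cong H$.
\end{main}

There is no restriction on the order, the nilpotency class or the number of generators of $G$.
Within this class the MIP was known to hold for metacyclic groups \cite{Bag,San}, and for groups of class two which are two-generated \cite{BR} or have cyclic center \cite{GM}.
The closest work is that of Garc\'ia-Lucas, del R\'io and Stanojkovski \cite{GRS} and of Garc\'ia-Lucas and del R\'io \cite{GR}.
For two-generated $G$, the latter paper shows that $\FF_pG$ determines $G/(G')^{p^3}$ and $G/\gamma_3(G)^p$ and settles the orders up to $p^{11}$.
It leaves $p-2$ families of order $p^{12}$ undecided, and these are covered by Theorem~\ref{main}.
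Other recent positive results bound the order \cite{MS2} or the length of the Jennings series \cite{Tuz}.
We do not solve the MIP for all groups of odd order and, unlike \cite{MS2}, we do not treat all fields.

Several ingredients come from elsewhere.
Correcting an isomorphism step by step by automorphisms is the strategy used for $p$-adic group rings in \cite{RS} and for enveloping algebras in \cite{CPRW}.
We use the integral logarithm of Oliver and Taylor \cite{Oli}.
Section~\ref{sec:two} adapts Zarhin's four-square trick, Eichler's transvections, Witt cancellation and Springer's odd degree theorem.
The orbit argument in Section~\ref{sec:cyclic} is modelled on Chevalley's proof of the conjugacy of Cartan subalgebras, and the series in the appendix are $p$-typical variants of the quantum dilogarithm \cite{FK}.

The constant term is introduced in Section~\ref{sec:log} and applied to graded isomorphisms in Section~\ref{sec:two}.
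Theorem~\ref{main} is proved in Section~\ref{sec:cyclic}.
Appendix~\ref{sec:app} contains the construction of the automorphisms needed there.

\section{Logarithms and constant terms}\label{sec:log}

Throughout, $p$ is odd, $F$ is a finite field of characteristic $p$, and $W$ is its ring of Witt vectors, with Frobenius automorphism $\Fr$.
We put ${}^xy=xyx^{-1}$ and $[x,y]={}^xy\,y^{-1}$.
In any group algebra, $\Delta$ is the augmentation ideal and $\Delta(X)$ is the ideal generated by the $x-1$ with $x\in X$.
Units, and their lifts from $F$ to $W$, are always taken with augmentation $1$.

Let $N$ be a finite $p$-group with a given central element $z$ such that $z^p=1$. Put
\[
\mathfrak b=(p,(z-1)^2)\subseteq WN,\qquad \ov{FN}=WN/\mathfrak b=FN/(z-1)^2FN .
\]
The group $N$ embeds in $\ov{FN}$.
Since $(z-1)^p\in p(z-1)\ZZ\langle z\rangle$ and $p$ is odd, $\exp$ and $\log$ are mutually inverse bijections between $\mathfrak b$ and $1+\mathfrak b$.

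For a unit $u$ of $WN$, let $\Log(u)$ be the image of $\log u$ in the free $W[1/p]$-module on the conjugacy classes of $N$.
A subscript $x$ denotes the coefficient at the class of $x$.
Let $\Phi(\sum\lambda_xx)=\sum\Fr(\lambda_x)x^p$.
By \cite[Chapter 2 and Theorem 6.2]{Oli}, the map $\Log$ is a homomorphism and $\Gamma(u)=(1-\Phi/p)\Log(u)$ has coefficients in $W$.
For $x\neq1$ it follows that
\begin{equation}\label{eq:Log}
\Log(u)_x=\sum_{l\geq0}p^{-l}\sum_{y^{p^l}\sim x}\Fr^l(\Gamma(u)_y),
\end{equation}
where $y$ runs over class representatives and $\sim$ denotes conjugacy.

\begin{lem}\label{lem:center}
Assume that $N'$ is cyclic and that $z\in N'$ has order $p$.
\begin{enumerate}
\item The class of $x\in N$ is $[N,x]x$, and $[N,x^q]=[N,x]^q$ for every power $q$ of $p$.
\item The non-central class sums lie in $(z-1)^{p-1}FN$, and the center of $\ov{FN}$ lies in $FZ(N)+(z-1)\ov{FN}$.
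\item If the image in $\ov{FN}$ of a central unit of $FN$ is a product of commutators of units, then this image lies in $N'\cap Z(N)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This is well known, cf.~\cite{GR}.
Both $[y^i,x]$ and $[y,x^i]$ have the form $[y,x]^{1+e+\dots+e^{i-1}}$ with $e\equiv1\bmod p$.
This exponent has the same $p$-adic valuation as $i$ and runs over all residues modulo $|N'|$.

(2) A non-central $x$ is conjugate to $zx$, which gives the first claim.
It also shows that the component of a central element of $\ov{FN}$ on the coset $\langle z\rangle x$ is annihilated by $z-1$, and hence is divisible by $z-1$.

(3) By (2), the image lifts to a unit $u$ of $WZ(N)$.
In $WN$ it is a product of commutators and an element of $1+\mathfrak b$.
Comparing the coefficients of $\Log$ at central elements gives $\log u\in(p,(z-1)^2)WZ(N)$.
So $u_1=u\exp(-\log u)$ is congruent to $u$ modulo $\mathfrak b$ and has finite $p$-power order.
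By Fourier inversion its coefficients lie in $W\cap\ZZ[1/p,\mu_{p^\infty}]=\ZZ$, so $u_1\in Z(N)$ by Higman's theorem on torsion units \cite{Hig}.
Its image in $F[N/N']$ is trivial, so $u_1\in N'$.
\end{proof}

Now let $K$ be a finite abelian $p$-group with a given $z$, possibly trivial.
We write $K_W=W\otimes K$ additively and denote the image of $g\in K$ in it by $\underline g$.
Let $\partial\colon WK\to WK\otimes K$ be the derivation $g\mapsto g\otimes g$.
For a unit $u$ define $\theta_g(u)\in K_W$ by $u^{-1}\partial u=\sum_g g\otimes\theta_g(u)$.
Each $\theta_g$ is a homomorphism, and
\begin{equation}\label{eq:theta}
\theta_g(u)-\sum_{h^p=g}\Fr\theta_h(u)=\Gamma(u)_g\,\underline g .
\end{equation}
To see this, choose an epimorphism $\ZZ_p^n\to K$ and lift $u$ to the torsion-free ring $W[[\ZZ_p^n]]$.
There $p\Gamma(u)=\log(u^p/\Phi u)$ and $\partial\Phi=p(\Phi\otimes1)\partial$, so that $\partial\Gamma(u)=(1-\Phi\otimes1)(u^{-1}\partial u)$.

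For $w\in1+\mathfrak b$ we have
\begin{equation}\label{eq:exact}
\theta_g(w)=(\log w)_g\,\underline g .
\end{equation}
If $w\in1+pWK$, this follows by lifting $w$ to an exponential.
If $w\in1+(z-1)^2WK$, then $\Phi$ kills $w-1$ and $\partial w$, so it follows from \eqref{eq:theta}.
A general $w$ is a product of two such elements.

In particular $\theta_1$ vanishes on $1+\mathfrak b$.
It therefore induces a homomorphism $\ct$ from the units of $\ov{FK}$ to $K_W$, which we call the \emph{constant term}.
It satisfies $\ct(g)=\underline g$ and commutes with the automorphisms of $K$ fixing $z$.
Taking $z=1$ defines it on the units of $FK$.
We compare it with the \emph{linear part} $\lin(\sum\lambda_gg)=\sum\lambda_g\otimes g\in F\otimes K$.

\begin{lem}\label{lem:ct}
\leavevmode
\begin{enumerate}
\item If $K^{p^n}=1$ with $n\geq1$, then $p^{n-1}\ct(u)=p^{n-1}\Fr^n\lin(u)$.
\item Let $\pi\colon K\to K_1$ be an epimorphism whose kernel $K_0$ contains $z$.
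Let $\xi,\eta\colon K_1\to K_0$ be homomorphisms, and define automorphisms of $K$ by $\hat\xi(g)=g\,\xi(\pi g)$ and $\hat\eta(g)=g\,\eta(\pi g)$.
If units $u,v$ of $\ov{FK}$ satisfy $u\,\hat\xi(v)=v\,\hat\eta(u)$, then $\xi(\ct\pi v)=\eta(\ct\pi u)$.
\end{enumerate}
\end{lem}

\begin{proof}
We lift the units to $WK$.

(1) Let $s_i$ be the sum of the $p^{n-1}\theta_g(u)$ with $g^{p^i}=1$.
By \eqref{eq:theta} we have $s_i=\Fr s_{i+1}$ for $i<n$.
As $\sum_g\theta_g(u)\equiv\lin(u)$ modulo $p$, the claim follows.

(2) Put $w=u\,\hat\xi(v)\,v^{-1}\hat\eta(u)^{-1}\in1+\mathfrak b$ and let $g\in K_0$.
Both automorphisms fix $g$, so $(\log w)_g=0$ and $\theta_g(w)=\xi\pi\theta_g(v)-\eta\pi\theta_g(u)$.
The latter is zero by \eqref{eq:exact}.
Now sum over $g\in K_0$ and use $\ct\pi v=\sum_{g\in K_0}\pi\theta_g(v)$.
\end{proof}

\section{Extensions by groups of class two}\label{sec:two}

In this section we fix a finite $p$-group $Q$, a non-trivial cyclic $p$-group $C$ on which $Q$ acts, and $z\in C$ of order $p$.
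By an \emph{extension} we mean a finite $p$-group $E$ with an epimorphism $E\to Q$, with kernel $N_E$, and an $E$-equivariant embedding $C\to N_E$ whose image contains $N_E'$.
Thus $C$ is central in $N_E$.
Isomorphisms of extensions induce the identity on $Q$ and on $C$.
An \emph{equivalence} $\phi\colon\tE\to E$ is an isomorphism of $Q$-graded $F$-algebras $\ov{F\tE}\to\ov{FE}$ which is the identity on $C$.

\begin{prop}\label{prop:two}
If $[F:\FF_p]$ is odd, then equivalent extensions are isomorphic.
\end{prop}

The proof needs some constructions.
Put $E_1*E_2=(E_1\times_QE_2)/\{(c,c^{-1})\mid c\in C\}$.
For $\nu\in\ZZ_p^\times$, let $E^\nu$ be $E$ with $C$ embedded by $c\mapsto c^{1/\nu}$.
An equivalence $\tE\to E$ is also an equivalence $\tE^\nu\to E^\nu$.
Each homogeneous component of $\ov{F[E_1*E_2]}$ is the tensor product over $\ov{FC}$ of the corresponding components for $E_1$ and $E_2$.
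So two equivalences $\phi_1,\phi_2$ induce an equivalence $\phi_1*\phi_2$.

A \emph{form} is a finite $\ZZ_pQ$-module with an equivariant alternating pairing $\langle\,,\rangle$ into $C$, possibly degenerate.
For instance, $A_E=N_E/C$ is a form under the commutator.
An equivalence $\phi$ induces $FA_{\tE}\cong FA_E$ and hence, on $\Delta/\Delta^2$, an isomorphism $t_\phi\colon F\otimes A_{\tE}\to F\otimes A_E$.
A form $U$ defines an extension $S(U)=(U\times C)\rtimes Q$, where $(u,c)(u_1,c_1)=(u+u_1,c+c_1+\frac12\langle u,u_1\rangle)$.
Finally, let $L_E$ be the set $N_E$ with Baer's addition $x+y=xy[x,y]^{-1/2}$.
It is an $E$-module, and ${}^xy=y+[x,y]$ for $x\in N_E$.

\begin{lem}\label{lem:split}
Let $E_0\leq E$ contain $C$ and map onto $Q$.
If $L_E=L_{E_0}\oplus U$ as $E_0$-modules, then $E\cong E_0*S(U)$.
This applies to $E_0=C_E(\Sigma)$ and $U=[L_E,\Sigma]$ for every $p'$-group $\Sigma$ of automorphisms of the extension $E$.
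\end{lem}

\begin{proof}
We have $[N_{E_0},U]\subseteq U\cap C=0$.
So $U$ is a form, and multiplication in $E$ gives the isomorphism.
The last statement is standard coprime action.
\end{proof}

Call an extension $P$ \emph{metabolic} if $P=K\rtimes P_0$ for an abelian normal subgroup $K$ with $C\leq K\leq N_P$.

\begin{lem}\label{lem:cocycle}
Let $\phi\colon\tE\to E$ be an equivalence.
Let $X\leq A_E$ and $Y\leq A_{\tE}$ be totally isotropic submodules such that $|X||Y|=|A_E|$ and such that $X$ and $t_\phi(Y)$ span $F\otimes A_E$.
Let $K$ be the preimage of $X\oplus Y$ in $P=E*\tE^{-1}$.
Then there is a crossed homomorphism $\kappa\colon P\to K$ which is the identity on $K$.
In particular $P=K\rtimes\ker\kappa$ is metabolic.
\end{lem}

\begin{proof}
The subgroup $K$ is abelian and normal.
Let $P$ act on $\ov{FN_E}$ by $(x,y)\cdot v=xv\phi(y)^{-1}$.
As $X$ and $\phi(Y)$ generate the algebra $FA_E$, Nakayama's lemma shows that $1$ generates this module over $\ov{FK}$.
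By dimension it does so freely.
Define units $u_x\in\ov{FK}$ by
\begin{equation}\label{eq:u}
x\cdot1=u_x\cdot1\qquad(x\in P).
\end{equation}
Then $u_{xy}=u_x\,{}^xu_y$, and $u_x=x$ for $x\in K$.
Take a $\ZZ_p$-linear map $\lambda\colon W\to\ZZ_p$ with $\lambda(1)=1$ and put $\kappa(x)=(\lambda\otimes1)\ct(u_x)$.
\end{proof}

The following case will be used twice.
We have $E*E^{-1}=L_E\rtimes E/C$, where $E/C$ is the diagonal and $l\in L_E$ is identified with $(l^{1/2},l^{-1/2})$.
Apply the lemma to $\phi*\phi\colon\tE*\tE^{-1}\to E*E^{-1}$, with $X$ the diagonal and $Y$ the antidiagonal.
Then
\begin{equation}\label{eq:double}
P=(L_E\rtimes E/C)*(L_{\tE}\rtimes\tE/C)^{-1},\qquad K=A_E\times L_{\tE}.
\end{equation}

We say that $E$ \emph{dominates} $E_1$ if there are a homomorphism $f\colon E/C\to E_1/C$ over $Q$ and an additive map $f^*\colon L_{E_1}\to L_E$, equal to the identity on $C$, such that $f^*({}^{f(x)}l)={}^xf^*(l)$.
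This relation is transitive.
The extension $E_1*E_2$ dominates $E_1$ and $E_2$, and every extension dominating both also dominates $E_1*E_2$.
Moreover $E$ dominates $E^\nu$, with $f^*$ multiplication by $\nu$.

\begin{lem}\label{lem:dominate}
\leavevmode
\begin{enumerate}
\item Equivalent extensions dominate each other.
\item If $E$ dominates a metabolic extension $P$, then $E*P\cong E*S(U)$ for some form $U$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In \eqref{eq:double} write $\kappa=(\kappa_1,\kappa_2)$.
The subgroup $E/C\times_Q\tE/C$ normalizes both factors of $K$.
On it $\kappa_1$ is a crossed homomorphism which is the identity on $A_E$.
Its kernel is therefore the graph of a homomorphism $f\colon\tE/C\to E/C$ over $Q$.

For $l,l_1\in L_E$ we have $\kappa(l+l_1)=\kappa(l)+\kappa(l_1)+[l,\kappa_1(l_1)]$.
So $\kappa_1$ is additive on $L_E$, the last term is biadditive, and $f^*(l)=\frac12(\kappa_2(-l)-\kappa_2(l))$ is additive.
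It is the identity on $C$, since $c\in L_E$ and $-c\in L_{\tE}$ coincide in $P$.
If $x$ lies in the graph of $f$, then $\kappa(x)\in L_{\tE}$ is centralized by $L_E$.
Hence $\kappa({}^xl)={}^x\kappa(l)$, which gives the required equivariance.

(2) Write $P=K\rtimes P_0$, so that $L_P=K\oplus D$ with $D=P_0\cap N_P$.
Let $f_0\colon E\to P_0$ be induced by $f$.
In $E*P$ consider
\[
E_0=\{(x,f_0(x))\mid x\in E\}\cong E,\qquad U=\{(-f^*(k),k+y)\mid k\in K,\ y\in D\}.
\]
Then $U$ is an $E_0$-submodule of order $|A_P|$ and $L_{E_0}+U=L_{E*P}$.
The sum is direct by orders, so Lemma~\ref{lem:split} applies.
\end{proof}

\begin{lem}\label{lem:stable}
If $E$ and $\tE$ are equivalent, then $E\cong E_0*S(U)$ and $\tE\cong E_0*S(\tU)$ for some extension $E_0$ and some forms $U,\tU$.
\end{lem}

\begin{proof}
Let $E_4$ be the $*$-product of four copies of $E^{1/4}$, and define $\tE_4$ likewise.
Lemma~\ref{lem:split}, for the cyclic permutation of the factors, shows that $E_4$ has the shape $E*S(\,\cdot\,)$, and similarly for $\tE_4$.
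With the sum of four squares, $\ZZ_p^4$ is the direct sum of two totally isotropic submodules $\ell_1,\ell_2$.
By Lemma~\ref{lem:cocycle} with $X=A_E\otimes\ell_1$ and $Y=A_{\tE}\otimes\ell_2$, the extension $E_4*\tE_4^{-1}$ is metabolic.
So is $\tE_4*\tE_4^{-1}$.
Both are dominated by $E_4$ and by $\tE_4$.
Applying Lemma~\ref{lem:dominate}(2) in two ways to $T=E_4*\tE_4^{-1}*\tE_4$, we obtain $T\cong E*S(V)\cong\tE*S(\tilde V)$ for some forms $V,\tilde V$.

Inverting $V$ or $\tilde V$ gives automorphisms $\sigma,\tilde\sigma$ of $T$, of order at most two, with fixed groups $E$ and $\tE$.
Conjugating $\tilde\sigma$ by a square root of the $p$-part of $\sigma\tilde\sigma$, we may assume that $\Sigma=\langle\sigma,\tilde\sigma\rangle$ is a $p'$-group.
Now use Lemma~\ref{lem:split} with $E_0=C_T(\Sigma)$, taking for $U$ and $\tU$ the fixed points of $\sigma$ and $\tilde\sigma$ on $[L_T,\Sigma]$.
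\end{proof}

It remains to compare $U$ and $\tU$.
In a ring $R$ with involution, a \emph{projection} is a self-adjoint idempotent.
For projections we write $e\sim f$ if $x^*x=e$ and $xx^*=f$ for some $x\in fRe$.
We recall the theorems of Witt and Springer in this language.

\begin{lem}\label{lem:witt}
Let $R$ be a finite $\FF_p$-algebra with involution.
\begin{enumerate}
\item If $e_1,e_2$ and $f_1,f_2$ are pairs of orthogonal projections with $e_1+e_2\sim f_1+f_2$ and $e_1\sim f_1$, then $e_2\sim f_2$.
\item If $[F:\FF_p]$ is odd and projections $e,f\in R$ satisfy $e\sim f$ in $F\otimes R$, then $e\sim f$ in $R$.
\end{enumerate}
\end{lem}

\begin{proof}
Replacing $x$ by $x(x^*x)^{-1/2}$ shows that $\sim$ can be tested modulo the radical.
In a pair of simple factors exchanged by the involution, projections are classified by rank.
In a stable simple factor they are the non-degenerate subspaces of an alternating, hermitian or symmetric space over a finite field.
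These are classified by rank and, in the symmetric case, discriminant.
Both invariants are additive and are detected after an extension of odd degree.
\end{proof}

Given an equivalence $\phi\colon\tE*\tE_1\to E*E_1$, let $t\colon F\otimes A_{\tE}\to F\otimes A_E$ and $t^*\colon F\otimes A_E\to F\otimes A_{\tE}$ be the corresponding blocks of $t_\phi$ and $t_\phi^{-1}$.
Let $\cT(\tE,E)$ be the additive group generated by all such pairs $(t,t^*)$, for all $E_1$, $\tE_1$ and $\phi$.
If $\phi_2\colon E*E_2\to E_3*E_4$ is another equivalence, with pair $(t_2,t_2^*)$, then $(\phi_2*1_{E_1})(\phi*1_{E_2})$ has the pair $(t_2t,t^*t_2^*)$.
So $\cT$ is an $\FF_p$-linear category with finite morphism sets.
Exchanging $t$ and $t^*$ is an involution on it, and $E*E_1$ is the orthogonal sum of $E$ and $E_1$.
We call two extensions \emph{$\cT$-isometric} if there is a morphism $(t,t^{-1})$ between them.
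Equivalent extensions are $\cT$-isometric.
By Lemma~\ref{lem:witt}(1), applied to an endomorphism ring in $\cT$, common $*$-factors can be cancelled from this relation.

An \emph{adjoint pair} from a form $\tU$ to a form $U$ consists of $Q$-homomorphisms $\gamma\colon\tU\to U$ and $\gamma^*\colon U\to\tU$ with $\langle\gamma y,x\rangle=\langle y,\gamma^*x\rangle$.
These pairs form a group $\mathcal L(\tU,U)$, and $W\otimes\mathcal L(\tU,U)$ consists of the $W$-linear adjoint pairs from $\tU_W$ to $U_W$.

\begin{lem}\label{lem:adjoint}
Let $p^n$ annihilate $U$ and $\tU$, where $n\geq1$, and let $(t,t^*)\in\cT(S(\tU),S(U))$.
Then there is $(\gamma,\gamma^*)\in W\otimes\mathcal L(\tU,U)$ such that
\[
p^{n-1}\gamma(y)=p^{n-1}\Fr^nt(y),\qquad p^{n-1}\gamma^*(x)=p^{n-1}\Fr^nt^*(x)\qquad(y\in\tU,\ x\in U).
\]
\end{lem}

\begin{proof}
By additivity we may assume that $(t,t^*)$ comes from an equivalence $\phi\colon\tE\to E$, where $U$ and $\tU$ are orthogonal summands of $A_E$ and $A_{\tE}$.
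Take $P$, $K$ and $u$ from \eqref{eq:double} and \eqref{eq:u}, and let $\pi\colon K\to U\oplus\tU$ be the projection.
As $N_P$ acts trivially on $K/C$, the map $x\mapsto\ct(\pi u_x)$ induces a $Q$-homomorphism $A_P\to U_W\oplus\tU_W$.

Represent $x\in U$ by an element of the antidiagonal $L_E$, and regard $y\in\tU$ as an element of the diagonal $\tE/C$.
Let $-\gamma(y)$ be the $U$-component of $\ct(\pi u_y)$, and let $-\gamma^*(x)$ be the $\tU$-component of $\ct(\pi u_x)$.
Modulo $C$, the map $v\mapsto v\cdot1$ acts on linear parts by $(a,l)\mapsto(a-\frac12t_\phi l,\,a+\frac12t_\phi l)$.
So $u_y$ and $u_x$ have linear parts $(-t_\phi y,0)$ and $(0,-t_\phi^{-1}x)$, and the two formulas follow from Lemma~\ref{lem:ct}(1).

The elements $x$ and $y$ commute in $P$, so $u_x\,{}^xu_y=u_y\,{}^yu_x$.
They act on $K$ as $\hat\xi$ and $\hat\eta$, where $\xi(a,l)=\langle x,a\rangle$ and $\eta(a,l)=-\langle y,l\rangle$ for $(a,l)\in U\oplus\tU$.
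Lemma~\ref{lem:ct}(2) now gives $\langle\gamma y,x\rangle=\langle y,\gamma^*x\rangle$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
By Lemma~\ref{lem:stable} and cancellation of $E_0$, it suffices to show that $U\cong\tU$ whenever $S(U)$ and $S(\tU)$ are $\cT$-isometric.
We use induction on $|U||\tU|$.
Let $p^n>1$ be the exponent of $V=U\perp\tU$.
In the ring with involution $R=\mathcal L(V,V)$, let $\mathfrak j$ be the ideal of elements killed by $p^{n-1}$.

By Lemma~\ref{lem:adjoint} the projections onto $U$ and $\tU$ are equivalent in $F\otimes R/\mathfrak j$, and hence in $R/\mathfrak j$ by Lemma~\ref{lem:witt}(2).
Neither lies in $\mathfrak j$, as their sum is $1$.
So there is $(\gamma,\gamma^*)\in\mathcal L(\tU,U)$ such that $\gamma^*\gamma$ is the identity on $p^{n-1}\tU\neq0$.
Let $\tU_0$ and $U_0$ be the Fitting components on which the self-adjoint maps $\gamma^*\gamma-1$ and $\gamma\gamma^*-1$ are nilpotent.
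They are non-zero orthogonal summands, and $\gamma(\gamma^*\gamma)^{-1/2}$ is an isomorphism of forms $\tU_0\to U_0$.
Cancel $S(U_0)$ and apply induction.
\end{proof}

\section{Groups with cyclic derived subgroup}\label{sec:cyclic}

Let $G'$ be cyclic of order $p^m>1$ and let $z\in G'$ have order $p$.
Put $p^s=|G'\cap Z(G)|$, $d=m-s$ and $r=1+p^s$.
The group $G/C_G(G')$ is cyclic of order $p^d$.
For $0\leq j\leq d$, let $G_j$ be the subgroup of index $p^j$ which contains $C_G(G')$.

Let $H$ be a second group of this kind, with the same $m$ and $s$ and with a chosen element $z\in H'$ of order $p$.
We call an isomorphism $\ov{FH}\to\ov{FG}$ \emph{$j$-graded} if it sends $z$ to $z$ and is graded with respect to some isomorphism $H/H_j\cong G/G_j$.

\begin{prop}\label{prop:refine}
Let $2j<d$.
If there is a $j$-graded isomorphism over $F$, then there is a $(j+1)$-graded isomorphism over an extension of $F$ of odd degree.
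\end{prop}

Until this is proved we assume $2j<d$, and we begin by describing $G$.
Choose $g\in G$ acting on $G'$ as the $r$-th power, let $\sigma$ be conjugation by $g$, and put $[n]=(r^n-1)/(r-1)$.
The map $x\mapsto[g,x]$ is a homomorphism $G_d\to G'$, and $g$ centralizes $G_d'$.
As $G'=[g,G_d]G_d'$ is not central, there is $a\in G_d$ such that $c=[g,a]$ generates $G'$.
We may assume $z=c^{p^{m-1}}$.
Since $[g,a^n]=c^n$ and $[g^n,a]=c^{[n]}$, we have $G=\langle a\rangle\langle g\rangle J$ with $J=C_G(\langle g,a\rangle)$.
The subgroup $A=C_G(a)=\langle a\rangle J$ lies between $G'$ and $G_d$, and $G/A$ is cyclic of order $p^m$.
The elements $g^{p^m}$ and $a^{p^s}c^{-1}$ are central.
For $0\leq i\leq d$ we have
\begin{equation}\label{eq:Gj}
G_i=A\langle g^{p^i}\rangle,\qquad G_i'=\langle c^{p^i}\rangle,\qquad[G_i,G_i']=\langle c^{p^{s+2i}}\rangle .
\end{equation}

Define an abelian group $L$ on the set $G$ by $yg^n\oplus y_1g^{n_1}=(y+y_1)g^{n+n_1}$, where $+$ is Baer's addition on $A$.
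For $x=yg^n$ with $y\in A$, put $n(x)=n$ and define $\beta(x)$ by $[g,y]=c^{\beta(x)}$.
Then $n$ and $\beta$ are homomorphisms $L\to\ZZ/p^m$.
We will use that, $p$ being odd,
\begin{equation}\label{eq:binom}
p^{k-2}\binom nk\in n\ZZ_p\qquad(k\geq2).
\end{equation}

\begin{lem}\label{lem:power}
If $q$ is a power of $p$ and $x^q=x_1^q$ in $G$, then the order of $x\ominus x_1$ in $L$ divides $q$.
\end{lem}

\begin{proof}
We have $x^q=qx\oplus c^{\beta(x)\Sigma(n(x))}$, where
\[
\Sigma(n)=\sum_{i<q}[ni]=\sum_{k\geq2}\binom qk(r-1)^{k-2}[n]^{k-1}.
\]
By \eqref{eq:binom} this is a polynomial in $[n]$ with coefficients divisible by $q$.
As $qn(x)=qn(x_1)$, it takes the same value $\Sigma$ modulo $p^m$ for $x$ and $x_1$.
So $y=x\ominus x_1$ satisfies $qy=c^{-\beta(y)\Sigma}$.
Applying $\beta$ gives $(q+p^s\Sigma)\beta(y)=0$.
Hence $q\beta(y)=0$, and then $qy$ is trivial.
\end{proof}

Put $N=G_j$ and $\zeta=[g^{p^j},a]$, a generator of $N'$.
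Define an alternating form $\omega$ with values in $\FF_p$ by $[x,y]\equiv\zeta^{\omega(x,y)}$ modulo $(N')^p$.
Its radical $N_0$ has index $p^2$ in $N$ and consists of the $x$ with $p^{j+1}\mid n(x)$ and $p\mid\beta(x)$.
The homomorphism $\psi=\omega(\,\cdot\,,a)$ has kernel $G_{j+1}$.

The $N$-class of an element $h\in N\setminus N_0$ is $N'h$. Put
\[
q(h)=p^s\,|[G,h]:N'|\leq p^{s+j}<|N'|.
\]
For $q=q(h)$, the \emph{block} of $h$ is the set of $N$-classes of those $h_1\in N$ for which $h_1^q$ is $N$-conjugate to $h^q$.
By Lemmas~\ref{lem:power} and~\ref{lem:center}(1), such an $h_1$ lies in $hN_0$ and has $q(h_1)=q$.
So the blocks partition each non-trivial coset of $N_0$.
By Lemma~\ref{lem:center}(1) again, the class of $h$, the class of $h^q$ and the block of $h$ all have $\sigma$-orbits of length $q/p^s$.

Let $B=F[N/\langle z\rangle]$.
The grading by $N/G_{j+1}$ is given by the derivation $D(x)=\psi(x)x$ for $x\in N$.
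By the \emph{degree} of an element or of a derivation we mean its eigenvalue under $D$ or $\operatorname{ad}D$.
The element $w=\zeta^{p^{d-2j-1}}$ satisfies
\begin{equation}\label{eq:w}
w^{-1}xw=x+(z-1)Dx\qquad(x\in\ov{FN}).
\end{equation}
For $h\in N\setminus N_0$, the element $y_h=(\zeta-1)^{p^{m-j-1}-1}h$ maps to a class sum of $B$.
So the formula $y_hx-xy_h=(z-1)Y_h(x)$ in $\ov{FN}$ defines a derivation $Y_h$ of $B$, of degree $\psi(h)$.
Up to inner derivations it depends only on the class of $h$, and
\begin{equation}\label{eq:Ya}
Y_h(a)\equiv\psi(h)ha\pmod{\Delta(N')}.
\end{equation}

Let $\cU$ be the reduced algebraic group over $\FF_p$ of those automorphisms of $\ov{\FF_pG}$ which fix $z$, preserve the $G/N$-grading, and stabilize the flag
\begin{equation}\label{eq:flag}
\Delta\supseteq\Delta^2+\Delta(J)\supseteq\Delta^2,
\end{equation}
acting trivially on both of its factors.
This group is unipotent and acts on $B$.
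Its Lie algebra induces all inner derivations of $B$.
The next lemma is proved in Appendix~\ref{sec:app}.

\begin{lem}\label{lem:flow}
Let $h,h_1\in N\setminus N_0$ satisfy $h^q=h_1^q$, where $q=q(h)$.
Then some element of the Lie algebra of $\cU$ induces on $B$ the derivation
\begin{equation}\label{eq:flow}
\sum_{0\leq i<q/p^s}\bigl(Y_{\sigma^ih}-Y_{\sigma^ih_1}\bigr).
\end{equation}
\end{lem}

\begin{rmk}
As an illustration, take $j=0$, $h=bg$ and $h_1=g$, with $b$ central and $b^{p^s}=1$.
The lemma gives a formal family of automorphisms which sends $a$ to $a+t(b-1)ga$ modulo $t^2$ and $\Delta(G')$.
Such automorphisms move the grading, so the corrections made below cannot be avoided.
\end{rmk}

Let $\mathfrak t$ be the $F$-span of the inner derivations of $B$ of non-zero degree and of the derivations \eqref{eq:flow} with $\psi(h)\neq0$.
Let $\mathfrak n$ consist of the derivations of $B$ which map $B$ into $\Delta(N_0)$ and $N_0$ into $\Delta(N')$.
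This is a Lie algebra normalized by $D$.
Its elements are nilpotent, because they act with square zero on $\Delta/\Delta^2$.
Writing $X_{\neq0}$ for the sum of the components of non-zero degree of a derivation $X$, put
\[
\cX=\{X\in D+\mathfrak n\mid X^p=X,\ X_{\neq0}\in\mathfrak t\}.
\]

Now identify $H$ with its image under a $j$-graded isomorphism and put $M=H_j$, so that $B=F[M/\langle z\rangle]$.
A subscript $H$ marks the objects defined as above for $H$.

\begin{lem}\label{lem:inX}
A multiple of $D_H$ by an element of $\FF_p^\times$ lies in $\cX$.
\end{lem}

\begin{proof}
\emph{Step 1: the logarithm of $a_H$.}
Lift $a_H$ to a unit $\tilde a$ of $WN$, and let $\gamma_h\in F$ be the residue of $\Gamma(\tilde a)_h$ for $h\in N\setminus N_0$.
We claim that
\begin{equation}\label{eq:blocks}
\gamma_{\sigma h}=\gamma_h,\quad\text{and the sum of the $\gamma_h$ over each block is zero.}
\end{equation}
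We have $g_H\in\ov{FN}g^k$ for some $k$ prime to $p$.
Conjugation by $g_H^n$ sends $a_H$ to $a_H^{r^n}$ times a central element.
By Lemma~\ref{lem:center}(2), this element lifts to a product of a unit of $WZ(N)$ and an element of $1+(z-1)WN$.
For both factors $\Log$ vanishes at non-central classes.
So for non-central $x\in N$,
\[
\Log(\tilde a)_{\sigma^{-kn}x}\equiv r^n\Log(\tilde a)_x\pmod{pW}.
\]
As $h$ is not a $p$-th power in $N$, the case $n=1$, $x=h$ gives the first claim.
The case $n=q/p^s$, $x=h^q$, with $q=q(h)$, gives $q\Log(\tilde a)_{h^q}\in pW$.
By Lemma~\ref{lem:center}(1), only terms with $p^l\leq q$ occur in \eqref{eq:Log} for $x=h^q$.
This proves the second claim.

\emph{Step 2: the image of $a_H$ in $F[N/N_0]$.}
By \eqref{eq:blocks} and \eqref{eq:theta}, this image has $\theta_x=0$ for $x\neq1$, and $\theta_1=\Fr\theta_1$.
Thus it has the same logarithmic derivative as some element of $N/N_0$, and so it equals that element.
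Next, $a_H^{p^s}$ is a commutator times a central unit of $\ov{FG}$, so it maps to $1$ in $F[G/A]$ by Lemma~\ref{lem:center}(2).
Since $N/A$ is cyclic of order greater than $p^s$, the image of $a_H$ in $F[N/A]$ lies in $1+\Delta^2$.
Hence $a_H\equiv a^\lambda$ modulo $\Delta(N_0)$ for some integer $\lambda$.

\emph{Step 3: $D_H$ on $F[N/N']$.}
The elements $\zeta-1$ and $\zeta_H-1$ both generate the commutator ideal of $B$.
Lemma~\ref{lem:center}(3), applied to $F[N/(N')^p]=F[M/(M')^p]$, gives $\zeta_H\equiv\zeta^i$ modulo $(\zeta-1)^2$, with $p\nmid i$.
Computing $xa_H-a_Hx$ modulo $(\zeta-1)^2$ in the two group bases, we obtain on $F[N/N']$
\begin{equation}\label{eq:ham}
iD_Hx=\omega(\partial x,a_H^{-1}\partial a_H).
\end{equation}
By Step 2 it follows that $iD_H-\lambda D\in\mathfrak n$.
As $D_H(B)\not\subseteq\Delta$, we have $p\nmid\lambda$.
So $X=(i/\lambda)D_H$ lies in $D+\mathfrak n$, and clearly $X^p=X$.

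\emph{Step 4: the components of non-zero degree.}
Replace $w_H$ by the power for which \eqref{eq:w} holds with $X$ in place of $D$.
Then $u=w^{-1}w_H$ satisfies $u^{-1}xu=x+(z-1)(X-D)x$.
Its image in $B$ is central.
The non-central class sums of $B$ span an ideal of $Z(B)$ of square zero, by Lemma~\ref{lem:center}(2).
So we can write
\[
u=u_0(1+y)(1+(z-1)y_1),
\]
where $u_0$ has degree zero and is central modulo $z-1$, and $y$ is a combination of homogeneous lifts of non-central class sums.
The first factor contributes a derivation of degree zero to $X-D$, and the third an inner one.
The second acts by $x\mapsto x+xy_2-y_2x$, where $y_2=y-y^2/2$ and $y^2\in(z-1)\ov{FN}$.
Therefore, modulo inner derivations, $X_{\neq0}=\sum\kappa_hY_h$, summed over the classes with $\psi(h)\neq0$.

Compare the coefficients of $h$ in $a^{-1}X(a)\in F[N/N']$, using \eqref{eq:Ya} on one side and \eqref{eq:ham} and \eqref{eq:theta} on the other.
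This gives $\kappa_h=-\gamma_h/\lambda$.
By \eqref{eq:blocks} and the description of the $\sigma$-orbits on blocks, $X_{\neq0}\in\mathfrak t$.
\end{proof}

\begin{lem}\label{lem:orbit}
Every $X\in\cX$ is conjugate to $D$ by an element of $\cU$ defined over an extension of $F$ of odd degree.
\end{lem}

\begin{proof}
We first show that $X\mapsto X_{\neq0}$ is injective on $\cX$.
Let $X$ and $X+\delta$ lie in $\cX$, with $\delta$ of degree zero.
The associative algebra $\mathcal A$ generated by $\mathfrak n$ is nilpotent by Engel's theorem, and its powers are stable under $\operatorname{ad}D$.
If $\delta\in\mathcal A^k$, then $X\delta-\delta X\in\mathcal A^{k+1}$.
Jacobson's formula for the $p$-th power of a sum then gives $\delta=(X+\delta)^p-X^p\in\mathcal A^{k+1}$.
So $\delta=0$, and $|\cX|\leq|F|^{\dim\mathfrak t}$.

Let $\Omega$ be the orbit of $D$ under the identity component $\cU^0$.
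By Lemma~\ref{lem:flow} the image of the differential of the orbit map contains $(\operatorname{ad}D)\mathfrak t=\mathfrak t$, so $\dim\Omega\geq\dim\mathfrak t$.
A homogeneous space of a connected unipotent group over a perfect field is an affine space \cite{Ros}.
Hence $|\Omega(F)|\geq|F|^{\dim\mathfrak t}$.

For $\alpha\in\cU^0$, Lemma~\ref{lem:inX} applied to $\alpha(G)$ over a finite extension of $F$ shows that a multiple of $\alpha D\alpha^{-1}$ satisfies the conditions defining $\cX$.
The factor is $1$, as one sees by composing with the augmentation and using that $\alpha$ is unipotent.
So $\Omega(F)\subseteq\cX$, and equality holds by counting.

Finally, the elements of $\cU^0$ carrying $D$ to $X$ form a coset of a unipotent group.
The number of its connected components is a power of $p$, hence odd.
So one component is defined over an extension of $F$ of odd degree, and it has a point there by Lang's theorem \cite{Lan}.
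\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:refine}]
By the last two lemmas we may assume that $D$ is a non-zero multiple of $D_H$ on $B$.
Then the elements of $M$ are homogeneous modulo $z-1$, and those of degree zero form $H_{j+1}$.
Replace $w_H$ by the power satisfying \eqref{eq:w}.
Then $w^{-1}w_H$ is central in $\ov{FN}$, so $w_H=wu_0(1+(z-1)y)$ with $u_0\in FZ(N)$ and $y\in Z(B)$.
Write $y=y_0+Dy_1$, where $y_0$ has degree zero and $y_1$ is a combination of non-central class sums.
Conjugation by a lift of $1-y_1$ is trivial on $B$, preserves the $G/N$-grading and replaces $y$ by $y_0$.
So we may also assume that $w_H$ has degree zero.

Write $g_H=ug^k$ with $u\in\ov{FN}$.
From ${}^{g_H}w_H=w_H^r$ and \eqref{eq:w} we get
\[
1+(z-1)u^{-1}Du=u^{-1}w_H^{-r}u\,w_H^r=\sigma^k(w_H)^{-1}w_H^r .
\]
So $\vartheta=u^{-1}Du\in B$ has degree zero.
Then $D^pu=u\vartheta^p$ gives $\vartheta^p=\vartheta$, and $\vartheta\in\FF_p$ because $B$ is local.
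Thus $u$ is homogeneous in $B$.

It follows that, modulo $z-1$, every element of $H$ is homogeneous for the grading by $G/G_{j+1}$.
The degree is an epimorphism $H\to G/G_{j+1}$ with kernel $H_{j+1}$.
Send each element of $H$ to its homogeneous component of that degree in $\ov{FG}$.
As $(z-1)^2=0$, this map is multiplicative.
It fixes $z$ and agrees with the inclusion modulo $z-1$.
So it extends to a $(j+1)$-graded isomorphism.
\end{proof}

We can now combine the two propositions.

\begin{proof}[Proof of Theorem~\ref{main}]
The abelian case is due to Deskins \cite{Des}, so let $G'\neq1$.
Identify $FH$ with $FG$.
The commutator ideal $I=\Delta(G')=\Delta(H')$ has codimension $|G:G'|$, and $\dim I/I^2$ is $|G:G'|$ times the minimal number of generators of $G'$.
The same holds for $H$, so $H'$ is cyclic of order $p^m$.
Since $I^{p^{m-1}}=(z-1)FG$, we get $\ov{FH}=\ov{FG}$.
By Lemma~\ref{lem:center}(3), applied to both groups, $H'\cap Z(H)=G'\cap Z(G)$ in this algebra.
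So $H$ has the same $s$, and we have a $0$-graded isomorphism.

Let $j=\lceil d/2\rceil$.
By Proposition~\ref{prop:refine}, after an extension of odd degree we may assume that the identification $\ov{FH}=\ov{FG}$ is $j$-graded.
By \eqref{eq:Gj}, or trivially if $d=0$, the groups $N=G_j$ and $M=H_j$ have class two.
We claim that $M'=N'$.
For $d=0$ this was just shown.
For $d>0$, the element $x=c_H^{p^{j-1}}$ is central in $M$ modulo $\langle z\rangle$.
So a lift $\tilde x\in FN$ satisfies $(\operatorname{ad}\tilde x)FN\subseteq(z-1)FN$, and therefore $\operatorname{ad}(\tilde x^p)=(\operatorname{ad}\tilde x)^p=0$.
As $x^p$ generates $M'$, Lemma~\ref{lem:center}(3) gives $M'\leq N'$, and the orders are equal.

Thus $G$ and $H$ are equivalent extensions for $Q=G/N$ and $C=N'$.
The two actions of $Q$ on $C$ agree because $\ov{FN}$ centralizes $C$.
Proposition~\ref{prop:two} gives $G\cong H$.
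\end{proof}

The hypothesis on $F$ enters only through Lemma~\ref{lem:witt}(2), where a discriminant could be lost in an extension of even degree.
This leaves the following problem.

\begin{que}
Does Theorem~\ref{main} hold over every field of characteristic $p$?
\end{que}

\appendix
\section{Construction of the automorphisms}\label{sec:app}

Here we prove Lemma~\ref{lem:flow}, keeping its notation.
\emph{In this appendix juxtaposition denotes the commutative product of $L$, and the product of $G$ is written $\circ$.}
For $x\in G$ and $y\in J$ we have
\begin{equation}\label{eq:mult}
\begin{aligned}
g\circ x&=g\,\sigma(x),&\qquad a\circ x&=ax,&\qquad y\circ x&=y\,\iota_y(x),\\
x\circ g&=gx,& x\circ a&=ax\,c^{[n(x)]},& x\circ y&=y\,\iota_y^{-1}(x),
\end{aligned}
\end{equation}
where $\iota_y$ is conjugation by $y^{1/2}$.
Both $\sigma$ and $\iota_y$ are automorphisms of $L$, and $N$ is a subgroup of $L$.

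Let $\Lambda=\ZZ_pL/(1+z+\dots+z^{p-1})$.
It carries both products and is free over the cyclotomic ring $\cO=\ZZ_p[c]\subseteq\Lambda$, whose valuation we call $\val$.
Note that $(\Lambda,\circ)/(z-1)^2=\ov{\FF_pG}$.
Let $\mathfrak i$ be the kernel of $\Lambda\to\FF_p[G/G']/\Delta^2$, an ideal for both products.

We shall find $v\in1+t\Lambda[1/p][[t]]$ such that $\Lambda[[t]]v$ is stable under all the maps \eqref{eq:mult}.
The tool is Dwork's lemma \cite[\S2]{Haz}.
Let $R$ be a torsion-free commutative $\ZZ_{(p)}$-algebra with an endomorphism $\Phi$ lifting the Frobenius, extended by $\Phi(t)=t^p$. Then
\[
\Exp(\gamma)=\exp\sum_{l\geq0}p^{-l}\Phi^l(\gamma)\ \in\ 1+tR[[t]]\qquad\text{for all }\gamma\in tR[[t]].
\]
Below, $\Phi$ raises the elements of $L$ and the indeterminates $X,\tau$ to their $p$-th powers.
Roots of unity are substituted for $X$ only after $\Exp$ has been formed.

\emph{Step 1: the series.}
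By Lemma~\ref{lem:power} we can write $h=h_0b$ and $h_1=h_0b^{-1}$ with $b^q=1$.
Then $b\in N_0$, and $b-1$ maps into $\Delta(J)$ modulo $\mathfrak i$.
Put $q=p^f$ and $e=m-j-f\geq1$, so that $\zeta$ has order $p^{e+f}$.
With $T=th_0$ define
\[
V(T,b,\xi)=\exp\sum_{0\leq l<f}\frac{T^{p^l}(b^{p^l}-b^{-p^l})}{p^l(\xi^{p^l}-1)},\qquad
v_0=\frac{V(T,b,\zeta)}{V(T^{p^e},b,\zeta^{p^e})},\qquad
v=\prod_{0\leq i<q/p^s}\sigma^i(v_0).
\]
Put also $\epsilon=\Exp\bigl((T-T^{p^e})(b-b^{-1})\bigr)$.
Then $\epsilon\equiv1$ modulo $b-1$, and $\epsilon^p\equiv1$ modulo $\mathfrak i$.

\emph{Step 2: automorphisms of $L$.}
Let $\chi$ be an automorphism of the subgroup $N$ of $L$ with
\[
\chi(h_0)=h_0\zeta^\mu,\qquad\chi(b)=b\zeta^{p^e\nu},\qquad\chi(c)=c^\rho,\qquad\rho\equiv1\bmod q.
\]
We claim that $\chi(v_0)/v_0$ lies in $1+t\Lambda[[t]]$ and is congruent to $\epsilon^\mu$ modulo $\mathfrak i$.

First consider the effect of replacing $\xi$ by $\xi^\rho$ in one of the factors $V$. Write
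\[
\frac1{X^\rho-1}-\frac1{X-1}=\frac{\rho^{-1}-1}{X-1}+P(X),\qquad P\in\ZZ_p[[X-1]],\quad P(1)\in p\ZZ_p .
\]
The first term contributes the exponential of a multiple of $p/(z-1)\in(z-1)\cO$.
This is integral and trivial modulo $c-1$, because $\val((z-1)^n/n!)>0$ for $n\geq1$.
As $b^q=1$, the second term contributes $\Exp(T(b-b^{-1})P(X))$ at $X=\xi$.
Modulo $c-1$ this is the $p$-th power of a series congruent to $1$ modulo $b-1$, so it is trivial modulo $\mathfrak i$.

It remains to treat the substitutions in $T$ and $b$.
Put $b_X=bX^{p^e\nu}$ and consider the Laurent polynomials
\[
\gamma_1=T\,\frac{X^\mu(b_X-b_X^{-1})-(b-b^{-1})}{X-1},\qquad
\gamma_2=T^{p^e}\,\frac{X^{p^e\mu}(b_X-b_X^{-1})-(b-b^{-1})}{X^{p^e}-1}.
\]
At $X=\zeta$, the terms with $l<f$ in $\Exp(\gamma_1-\gamma_2)$ give the ratio in question, and the remaining terms cancel.
Indeed, at $X=\zeta$ we have $\Phi^l\gamma_1=0$ for $f\leq l<e+f$ and $\Phi^l\gamma_1=2p^e\nu T^{p^l}$ for $l\geq e+f$, while $\Phi^l\gamma_2=2\nu T^{p^{l+e}}$ for $l\geq f$.
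So the ratio is integral.
Modulo $c-1$ we may put $X=1$, which gives
\[
\epsilon^\mu\Exp\bigl((p^eT-T^{p^e})(b+b^{-1})\bigr)^\nu .
\]
With $b$ regarded as a variable, the last factor is invariant under $b\mapsto b^{-1}$ and is congruent to $1$ modulo $p$ at $b=1$.
It is therefore trivial modulo $(p,(b-1)^2)$, and the claim follows.

The claim applies to $\chi=\sigma^{q/p^s}$, and for this choice $\sigma(v)/v=\chi(v_0)/v_0$.
It also applies, for every factor $\sigma^i(v_0)$, to each $\chi$ which fixes $c$ and is trivial on $N/\langle\zeta\rangle$.
For such a $\chi$ we get $\chi(v)/v\equiv\epsilon^{\mu q/p^s}$ modulo $\mathfrak i$.
This includes $\chi=\iota_y^{\pm1}$, where $p\mid\mu$ because $A'\leq\langle c^{p^d}\rangle$.

\emph{Step 3: right multiplication by $a$.}
For $x_0\in G$ and $x\in N$ we have $(x_0x)\circ a=(x_0\circ a)\,\Theta(x)$.
Here, writing $n(x)=p^jn$, $R=r^{p^j}$ and $\zeta_1=\zeta^{r^{n(x_0)}}$,
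\[
\Theta(x)=x\,\zeta_1^{\,n+\varepsilon(n)},\qquad\varepsilon(n)=\frac{R^n-1}{R-1}-n=\sum_{k\geq2}(R-1)^{k-1}\binom nk .
\]
The map $x\mapsto x\zeta_1^n$ is covered by Step 2, and its $\mu$ modulo $p$ does not depend on $x_0$.
Let $\Theta_1(x)=x\zeta_1^{\varepsilon(n)}$.
We claim that $\Theta_1(v)/v\in1+(c-1)t\Lambda[[t]]$.

Put $\varrho=\zeta^{q/p}-1$. We first show that
\begin{equation}\label{eq:disc}
v(t\tau)/v(t)=\sum_{i\geq0}U_i(\tau-1)^i\qquad\text{with }\varrho^iU_i\in\Lambda[[t]].
\end{equation}
By Dwork's lemma, the series $\Exp\bigl(T(b-b^{-1})(\tau-1)/(X-1)\bigr)$ has coefficients in $\ZZ_p[X]_{(p)}[\tau]L$.
After the substitution $\tau=1+y(X^{q/p}-1)$ they are polynomials in $X,y$ over $\QQ_pL$, and hence over $\ZZ_pL$.
Taking $X=\zeta$ proves the assertion for the numerator of $v_0$.
For the denominator take $X=\zeta^{p^e}$, replace $T,\tau$ by $T^{p^e},\tau^{p^e}$, and note that $(1+\varrho y)^{p^e}-1\in(z-1)\cO[y]$.
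Applying the powers of $\sigma$ gives \eqref{eq:disc}.

By \eqref{eq:binom}, the difference $\varepsilon(n+n_1)-\varepsilon(n)=(R^n-1)\frac{R^{n_1}-1}{R-1}+\varepsilon(n_1)$ lies in $(R-1)n_1\ZZ_p$.
So $\zeta_1^{\varepsilon(n)}$ depends only on $n$ modulo $p^e$.
As $p^{j+e}\mid n(b)$, the map $\Theta_1$ multiplies the coefficient of $t^n$ in $v$ by $\zeta_1^{\varepsilon(nn_0)}$, where $n(h_0)=p^jn_0$.

Put $\eta=\zeta^{p^{s+j}}-1\neq0$ and $\eta_k=\zeta_1^{(R-1)^{k-1}}-1$.
Then $\val\eta_k\geq p^{k-2}\val\eta\geq\frac k2\val\eta$.
Expand $\zeta_1^{\varepsilon(nn_0)}=\prod_k(1+\eta_k)^{\binom{nn_0}k}$ binomially.
Each $\eta_k^l$ is accompanied by an integer-valued polynomial in $n$ of degree at most $kl$. Hence
\[
\zeta_1^{\varepsilon(nn_0)}=\sum_{i\geq0}\lambda_i\binom ni,\qquad\lambda_0=1,\quad\val\lambda_i\geq\tfrac i2\val\eta .
\]
It follows that $\Theta_1(v)/v=\sum_i\lambda_iU_i$.
Since $\val\varrho\leq\frac1p\val\eta<\frac12\val\eta$, the claim follows from \eqref{eq:disc}.

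\emph{Step 4: conclusion.}
By \eqref{eq:mult} and Steps 2 and 3, the lattice $\cM=\Lambda[[t]]v$ is a $G/N$-graded bimodule over $(\Lambda[[t]],\circ)$.
Modulo $t$ it is the regular bimodule, so it is free on $v$ on either side.
Hence $v\circ x=\alpha(x)\circ v$ defines a graded automorphism $\alpha$ of $(\Lambda[[t]],\circ)$ which fixes $z$ and is the identity modulo $t$.

On $\cM/\mathfrak i\cM$, each generator $x\in\{g,a\}\cup J$ acts on either side as multiplication by $x$ times a power of $\epsilon$, and this power is trivial for $x\in J$.
So both actions are given by automorphisms of $(\FF_pG/\Delta^2)[[t]]$ which stabilize \eqref{eq:flag} and are trivial on its factors.
The same then holds for $\alpha$.
Thus $\alpha$ reduces modulo $(z-1)^2$ to an $\FF_p[[t]]$-point of $\cU$; here we use that $\FF_p[[t]]$ is reduced.

The tangent vector of this point is $x\mapsto v_1\circ x-x\circ v_1$, where
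\[
v_1=\sum_{0\leq i<q/p^s}\frac{\sigma^ih-\sigma^ih_1}{\zeta^{r^i}-1}
\]
is the coefficient of $t$ in $v$.
Finally, $(z-1)v_1\equiv\sum_i(y_{\sigma^ih}-y_{\sigma^ih_1})$ modulo $(z-1)\Lambda$.
So on $B$ the tangent vector differs from \eqref{eq:flow} by an inner derivation, which proves Lemma~\ref{lem:flow}.\qed

\begin{thebibliography}{99}

\bibitem{Bag} C.~Bagi\'nski, The isomorphism question for modular group algebras of metacyclic $p$-groups, \emph{Proc. Amer. Math. Soc.} 104 (1988), 39--42.

\bibitem{BZ} C.~Bagi\'nski and K.~Zabielski, The Modular Isomorphism Problem -- the alternative perspective on counterexamples, arXiv:2406.01810.

\bibitem{BR} O.~Broche and \'A.~del R\'io, The Modular Isomorphism Problem for two generated groups of class two, arXiv:2003.13281.

\bibitem{CPRW} R.~Campos, D.~Petersen, D.~Robert-Nicoud and F.~Wierstra, Lie, associative and commutative quasi-isomorphism, arXiv:1904.03585.

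\bibitem{Des} W.~E. Deskins, Finite Abelian groups with isomorphic group algebras, \emph{Duke Math. J.} 23 (1956), 35--40.

\bibitem{FK} L.~D. Faddeev and R.~M. Kashaev, Quantum dilogarithm, \emph{Modern Phys. Lett. A} 9 (1994), 427--434.

\bibitem{GM} D.~Garc\'ia-Lucas and L.~Margolis, On the modular isomorphism problem for groups of nilpotency class 2 with cyclic center, arXiv:2306.06957.

\bibitem{GMR} D.~Garc\'ia-Lucas, L.~Margolis and \'A.~del R\'io, Non-isomorphic 2-groups with isomorphic modular group algebras, \emph{J. Reine Angew. Math.} 783 (2022), 269--274.

\bibitem{GR} D.~Garc\'ia-Lucas and \'A.~del R\'io, On the Modular Isomorphism Problem for 2-generated groups with cyclic derived subgroup, arXiv:2310.02627.

\bibitem{GRS} D.~Garc\'ia-Lucas, \'A.~del R\'io and M.~Stanojkovski, On group invariants determined by modular group algebras: even versus odd characteristic, arXiv:2209.06143.

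\bibitem{Haz} M.~Hazewinkel, \emph{Formal Groups and Applications}, Academic Press, 1978.

\bibitem{Hig} G.~Higman, The units of group-rings, \emph{Proc. London Math. Soc.} (2) 46 (1940), 231--248.

\bibitem{Lan} S.~Lang, Algebraic groups over finite fields, \emph{Amer. J. Math.} 78 (1956), 555--563.

\bibitem{MS1} L.~Margolis and T.~Sakurai, Identification of non-isomorphic 2-groups with dihedral central quotient and isomorphic modular group algebras, arXiv:2405.08075.

\bibitem{MS2} L.~Margolis and T.~Sakurai, Geometric approach to the modular isomorphism problem: groups of order 64, arXiv:2603.18220.

\bibitem{Oli} R.~Oliver, \emph{Whitehead Groups of Finite Groups}, London Math. Soc. Lecture Note Ser. 132, Cambridge University Press, 1988.

\bibitem{RS} K.~Roggenkamp and L.~Scott, Isomorphisms of $p$-adic group rings, \emph{Ann. of Math.} 126 (1987), 593--647.

\bibitem{Ros} M.~Rosenlicht, Questions of rationality for solvable algebraic groups over nonperfect fields, \emph{Ann. Mat. Pura Appl.} 61 (1963), 97--120.

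\bibitem{San} R.~Sandling, The modular group algebra problem for metacyclic $p$-groups, \emph{Proc. Amer. Math. Soc.} 124 (1996), 1347--1350.

\bibitem{Tuz} D.~Tuzzolo, Short Jennings series and the modular isomorphism problem, arXiv:2610.40868.

\end{thebibliography}

\end{document}
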